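\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Adaptive meshes and constrained transport in GRMHD: refinement without floors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of black hole accretion combine adaptive mesh refinement (AMR) with constrained transport (CT) to keep the magnetic field divergence-free on a changing mesh. In strongly magnetized regions, however, refinement can create cells with negative pressure, and the floors that repair them violate conservation. We show that, with the usual face-to-center averaging of the field, no choice of prolongation operator avoids this. We then remove the obstruction by recovering the primitive variables from cell averages of the magnetic energy, the magnetic inertia and the inverse metric. The result is a prolongation of any prescribed order for general-relativistic magnetohydrodynamics (GRMHD) that is exactly divergence-free, conserves mass, momentum and energy in each cell, and maps physical states to physical states. This holds in any metric, with no bound on the magnetization, the Lorentz factor or the size of jumps. Coarsening is subject to a local test, which resolved smooth flows pass. We prove that a restriction of this kind is necessary already in two dimensions: no stable, local, quadratic discretization of the magnetic energy allows both refinement and coarsening to be local and unconditional.
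\end{abstract}

\section{Introduction}

The Black Hole Accretion Code \texttt{BHAC} \cite{Porth2017} solves the equations of GRMHD on a block-based adaptive mesh. Olivares, Porth and Mizuno \cite{Olivares2018} coupled this mesh to staggered CT \cite{Evans1988} and showed that the discrete divergence of the magnetic field stays at round-off level under AMR. The operators that transfer the field between levels were described for general coordinates in \cite{Olivares2019}, building on \cite{Balsara2001,Toth2002}. High-order operators are now available \cite{Balsara2023}, and divergence-preserving transfer is standard in current codes \cite{Stone2020,Musolino2026}.

These operators do not ensure that a new cell is {\it admissible}, that is, that it has positive density and pressure and a subluminal velocity. Refinement changes the discrete magnetic energy while the total energy is held fixed, and the difference can exceed the thermal energy. \texttt{Athena++}, for example, interpolates primitive variables at level boundaries for this reason, and applies a pressure floor to new blocks at the expense of energy conservation \cite{Stone2020}. The difficulty is greatest in magnetically dominated regions such as jets, which are among the main targets of AMR.

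Much is known about admissibility during the time update, in both Newtonian and relativistic MHD \cite{WuTang2017,WuShu2021,Pang2024,Yan2025,Balsara2026}. For a change of mesh, conservative and admissible transfers are known for the Euler equations (see e.g.\ \cite{Yang2026}), where the children of a cell can fall back on the state of their parent. With CT this is not possible, since their field is dictated by the face fluxes. In curved spacetime, the admissible set also varies from cell to cell \cite{Wu2017}. We know of no prolongation for staggered CT that is proved to be conservative, divergence-free and admissible, even in flat spacetime.

In this work we construct one, of arbitrary order and for arbitrary metrics (Theorem \ref{th:main} and Proposition \ref{pr:order}). It needs no additional evolved variable, but it modifies the relation between conserved and primitive variables in a cell. Two further results explain the form of this solution. With the usual relation, no such prolongation exists (Theorem \ref{th:standard}). Within a large class of relations, refinement and coarsening cannot both be unconditional (Theorem \ref{th:nogo}). We place the condition on coarsening, which can always be postponed without loss of accuracy. All results are analytical and concern the change of mesh, not the time update.

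Section \ref{sec:grmhd} fixes the equations and section \ref{sec:numerics} presents the method. Section \ref{sec:tests} examines its accuracy and proves the two impossibility results. We set $G=c=1$ and sum over repeated spatial indices $i,j$.

\section{Equations of GRMHD}
\label{sec:grmhd}

A change of mesh takes place on one slice of the 3+1 decomposition, so only the spatial metric $\gamma_{ij}$, with determinant $\gamma$, is needed. The magnetic field obeys $\partial_i(\sqrt\gamma B^i)=0$. The other conserved variables are $D$, $S_i$ and $\tau=U-D$, where
\begin{equation}
D=\rho\Gamma,\qquad S_i=\xi v_i+I_{ij}v^j,\qquad U=\xi-p+M+\tfrac12 I(v,v).
\label{eq:cons}
\end{equation}
Here $\rho$ is the rest-mass density, $p$ the pressure, $v^i$ the Eulerian velocity, $\Gamma=(1-|v|^2)^{-1/2}$, and $\xi=\rho h\Gamma^2$ with $h$ the specific enthalpy. We write $I(v,w)=I_{ij}v^iw^j$. The field enters only through its energy density and its positive semidefinite {\it inertia tensor},
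\begin{equation}
M=\tfrac12B^2,\qquad I_{ij}=B^2\gamma_{ij}-B_iB_j .
\label{eq:point}
\end{equation}

The equation of state is given by the fluid energy density $e(\rho,s)$, including rest mass. The label $s\ge0$ increases with the specific entropy, and $s=0$ is the cold limit. We assume that $e$ is continuous for $\rho,s\ge0$ with $e(0,s)=0$. For $\rho,s>0$ it is smooth and satisfies
\begin{equation}
h=\partial_\rho e\ge1,\qquad 0<c_s^2=\frac{\rho\,\partial_\rho h}{h}\le1,\qquad \partial_se>0,\qquad \lim_{s\to\infty}e=\infty .
\label{eq:eos}
\end{equation}
Then $e$ is convex in $\rho$, and $p=\rho h-e>0$ for $\rho,s>0$. The ideal gas, $e=\rho+s\rho^{\hat\gamma}/(\hat\gamma-1)$ with $1<\hat\gamma\le2$, is an example. A state is admissible if it has the form (\ref{eq:cons}) with $\rho>0$, $s>0$ and $|v|<1$.

\section{Numerical methods}
\label{sec:numerics}

We first study the recovery of primitive variables in one cell. We then build a magnetic field that refinement leaves unchanged, and combine the two.

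\subsection{Finite volume scheme}

A cell $K$ is a coordinate box of proper volume $V_K$, and $\av{f}=V_K^{-1}\int_Kf\sqrt\gamma\,d^3x$. The data are the cell averages $\mathbf U=(D,S_i,U)$ and the magnetic fluxes through the faces.

To recover primitive variables, a scheme assigns to each cell a positive definite inverse metric $g^{ij}$, a number $M\ge0$ and a positive semidefinite tensor $I_{ij}$. It then solves (\ref{eq:cons}), using $g$ to lower indices and measure lengths. We call this assignment a {\it closure}. The {\it standard closure} evaluates (\ref{eq:point}) with the metric at the cell center and with the field $\mathbf B_K$ obtained by averaging opposite faces.

For any closure, and for $D>0$, define
\begin{equation}
H(D,S,s)=M+\max_{|w|\le1}\Big[S_iw^i+e\big(D\sqrt{1-|w|^2},s\big)-\tfrac12I(w,w)\Big].
\label{eq:H}
\end{equation}

\begin{lemma}
\label{le:rec}
$H$ is convex in $(D,S)$ and strictly increasing in $s$. A state is admissible if and only if $D>0$ and $U>H(D,S,0)$. Its primitive variables are then unique, depend smoothly on $(\mathbf U,g,M,I)$, and satisfy $U=H(D,S,s)$.
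\end{lemma}

\begin{proof}
Fix $s>0$ and put $\phi(t)=e(\rho,s)$ with $\rho=D\sqrt{1-t}$. Then
\begin{equation}
\phi'(t)=-\frac{D^2h}{2\rho}=-\frac\xi2 .
\label{eq:phi}
\end{equation}
Since $c_s\le1$, the ratio $h/\rho$ does not increase with $\rho$, so $\phi$ is concave. Since $h\ge1$, we have $\phi'\to-\infty$ as $t\to1$. The bracket in (\ref{eq:H}) therefore has a negative definite Hessian and a unique maximum, at an interior point $v$.

The stationarity condition at $v$ is the momentum equation in (\ref{eq:cons}). Using
\begin{equation}
e=\xi-p-\xi|v|^2,
\label{eq:e}
\end{equation}
we find $H=\xi-p+M+\frac12I(v,v)$. Thus (\ref{eq:cons}) is equivalent to $U=H(D,S,s)$, with $v$ the maximizer and $\rho=D/\Gamma$.

The function $H$ is continuous for $s\ge0$. It is strictly increasing in $s$, as one sees by raising $s$ with $w=v$ fixed. Taking $w=0$ shows that it is unbounded. This proves the criterion and uniqueness. Smoothness follows from the implicit function theorem, because the Hessian is definite and $\partial_sH=\partial_se>0$. Finally, $H$ is a maximum of functions convex in $(D,S)$.
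\end{proof}

For an ideal gas and the standard closure, the criterion is that of Wu and Tang \cite{WuTang2017} with their auxiliary magnetic field eliminated. Uniqueness for the standard closure is also known \cite{Kastaun2021}. We need the extension to general $M$ and $I$. Taking $w=0$ in (\ref{eq:H}) and using $e(D,s)>D$ shows that every admissible state has
\begin{equation}
\tau>M .
\label{eq:tauM}
\end{equation}

The next inequality compares cells that have different metrics.

\begin{lemma}
\label{le:metric}
Let $D$, $s$, $p$, $\xi$ and $v_i$ belong to an admissible state with metric $g$. For any other metric $g'$ and any $w$ with $|w|_{g'}\le1$,
\begin{equation}
\xi v_iw^i+e\Big(D\sqrt{1-|w|_{g'}^2},s\Big)\le\xi-p+\tfrac12\xi\,(g'^{ij}-g^{ij})v_iv_j .
\label{eq:key}
\end{equation}
\end{lemma}

\begin{proof}
Concavity of $\phi$ and (\ref{eq:phi}) give $\phi(|w|_{g'}^2)\le e(\rho,s)-\frac12\xi(|w|_{g'}^2-|v|_g^2)$. Completing the square gives $v_iw^i-\frac12|w|_{g'}^2\le\frac12g'^{ij}v_iv_j$. Combine these with (\ref{eq:e}).
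\end{proof}

We will use it together with a consequence of $I(v-w,v-w)\ge0$,
\begin{equation}
I(v,w)-\tfrac12I(w,w)\le\tfrac12I(v,v).
\label{eq:I}
\end{equation}

\subsection{Divergence control}
\label{sec:divb}

Fix the desired order $k\ge1$. The mesh is an octree of {\it patches}, each made of $k\times k\times k$ equal cells. A block whose side is a multiple of $k$ cells is a union of patches. Patches that share a side differ by at most one level. At such a jump the fluxes through the fine faces are the data, and the flux through a coarse face is their sum. The fluxes are {\it solenoidal} if the net outflow from every cell is zero.

On one patch, consider fields for which $\sqrt\gamma B^i$ is a polynomial of degree at most $k$ in $x^i$ and at most $k-1$ in the other coordinates. In one dimension, a polynomial of degree $k$ is fixed by $k+1$ values, and one of degree $k-1$ by its integrals over $k$ adjacent intervals. Taking tensor products, exactly one of our fields has prescribed fluxes through all faces of the patch. We call it the {\it interpolant}. This is the Raviart--Thomas--N\'ed\'elec element \cite{Nedelec1980}, with the degrees of freedom of \cite{Gerritsma2011}.

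The normal component of the interpolant on a side depends only on the $k^2$ fluxes through that side. For solenoidal fluxes, $\partial_i(\sqrt\gamma B^i)$ has degree at most $k-1$ in each coordinate and zero integral over all $k^3$ cells, so it vanishes.

To account for finer neighbors, we define the field on each patch in four steps.
\begin{enumerate}
\item[1.] Divide every cell into eight children and integrate the interpolant over their faces. Call the results trial fluxes.
\item[2.] On each side that borders finer patches, replace the trial fluxes by the existing fine fluxes.
\item[3.] In each cell, let $r_c$ be the resulting outflow from child $c$. Solve $\sum_{c'}(\lambda_c-\lambda_{c'})=-r_c$, where $c'$ runs over the three siblings adjacent to $c$. Add $\lambda_c-\lambda_{c'}$ to the flux from $c$ to $c'$.
\item[4.] On each octant of the patch, take the interpolant of these fluxes.
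\end{enumerate}
Step 2 preserves the total through every coarse face, so $\sum_cr_c=0$. The matrix in step 3 is the Laplacian of a connected graph. Hence $\lambda$ exists and is unique up to a constant, and the corrected fluxes are solenoidal. This least-squares correction is also used in \cite{Guillochon2026}. If step 2 changes nothing, the result is the original interpolant.

\begin{lemma}
\label{le:field}
For solenoidal data, this field has the given fluxes, is divergence-free, and has a continuous normal component. Refine a patch that has no coarser neighbor, giving the new faces the fluxes of step 3. Then the field built on the new mesh is the same function as before.
\end{lemma}

\begin{proof}
Steps 1--3 preserve the given fluxes, and each octant carries a divergence-free interpolant. Two patches of equal level have the same trial fluxes on their common side, since their interpolants have the same normal component there. At a jump, step 2 makes the fluxes agree. The normal component is therefore continuous.

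After the refinement, the eight new patches have no finer neighbors. Their fields are thus their interpolants, which are those of step 4. A neighbor that was finer keeps all its data and gains no finer neighbor. A neighbor that had the same level now finds fine fluxes on the common side. They equal its own trial fluxes, so step 2 changes nothing on that side. No other patch is affected.
\end{proof}

With this field $B^i$, we define the {\it averaged closure}
\begin{equation}
g^{ij}=\av{\gamma^{ij}},\qquad M=\tfrac12\av{B^2},\qquad I_{ij}=\av{B^2\gamma_{ij}-B_iB_j}.
\label{eq:closure}
\end{equation}
Integrating $B^2$ is customary in finite element methods for Newtonian MHD (see e.g.\ \cite{Dao2024}). The other two averages are what we need for relativistic flow in curved space. Let $\omega_c=V_c/V_K$ be the volume fractions of the children of $K$. By Lemma \ref{le:field},
\begin{equation}
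\sum_c\omega_c\,\big(g_c^{ij},M_c,I_c\big)=\big(g^{ij},M,I\big).
\label{eq:add}
\end{equation}

We assume that the integrals are finite. They may be replaced by any positive quadrature whose nodes are common to all levels, such as the midpoint rule on the finest permitted level. This preserves (\ref{eq:add}), and with it Theorem \ref{th:main}, and it avoids evaluating the metric on a polar axis.

For a stationary metric, $M$ and $I_{ij}$ are seven quadratic forms, with fixed coefficients, in the fluxes of a single patch. For an ideal gas, the recovery is still one monotone scalar equation. Put $\nu=(\hat\gamma-1)/\hat\gamma\le\frac12$, $v=(\xi g+I)^{-1}S$ and $p=\nu(\xi/\Gamma^2-D/\Gamma)$. With $q=v_i[(\xi g+I)^{-1}]^{ij}v_j\ge0$, we have $d|v|^2/d\xi=-2q$, and the energy in (\ref{eq:cons}) satisfies
\[
\frac{dU}{d\xi}=\frac{1-\nu}{\Gamma^2}+(1-2\nu)\xi q+\nu D\Gamma q>0 .
\]

\subsection{Adaptive mesh refinement}
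\label{sec:amr}

Patches are refined coarsest first, so that Lemma \ref{le:field} applies. Consider a parent cell with primitive variables $\rho$, $v$, $s$. We first give each child the state
\begin{equation}
\begin{aligned}
D_c^0&=D,\\
S_{c,i}^0&=S_i+(I_c-I)_{ij}v^j,\\
U_c^0&=U+(M_c-M)+\tfrac12(I_c-I)(v,v)+\tfrac12\xi\,(g_c^{ij}-g^{ij})v_iv_j .
\end{aligned}
\label{eq:safe}
\end{equation}
Quantities without the subscript $c$, including both $v^i$ and $v_i$, are those of the parent.

Next, we fit each of $\sqrt\gamma D$, $\sqrt\gamma S_i$ and $\sqrt\gamma U$ on the patch by the polynomial of degree at most $k-1$ in each coordinate that has the given cell integrals. Integration over the children gives candidates $\hat{\mathbf U}_c$. Any other conservative interpolation of order $k$ would also serve. Following the scaling idea of Zhang and Shu \cite{Zhang2010}, we set
\begin{equation}
\mathbf U_c=\mathbf U_c^0+\theta\,(\hat{\mathbf U}_c-\mathbf U_c^0),
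\label{eq:blend}
\end{equation}
where $\theta$ is the largest number in $[0,1]$ such that all eight children satisfy
\begin{equation}
D_c\ge D/2,\qquad U_c\ge H_c(D_c,S_c,s/2).
\label{eq:limit}
\end{equation}

\begin{theorem}
\label{th:main}
Use the averaged closure with any $k\ge1$, any metric and any equation of state obeying (\ref{eq:eos}). Suppose that the fluxes are solenoidal and all cells are admissible. Then the prolongation is well defined, and after any sequence of refinements:
\begin{enumerate}
\item[(i)] the fluxes are solenoidal, and the magnetic field and the flux through every old face are unchanged;
\item[(ii)] the integrals of $D$, $S_i$ and $\tau$ over every old cell are unchanged;
\item[(iii)] all cells are admissible, and those not refined keep their primitive variables.
\end{enumerate}
These statements also hold for any smaller $\theta\ge0$. With $\theta=0$, no child has lower specific entropy than its parent. If in addition $\gamma_{ij}$ is constant, the children have exactly the density, velocity and pressure of the parent.
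\end{theorem}

\begin{proof}
It suffices to refine one patch. Lemma \ref{le:field} gives (i) and shows that the closure of every other cell is unchanged. By (\ref{eq:add}), the corrections in (\ref{eq:safe}) have zero mean, so $\sum_c\omega_c\mathbf U_c^0=\mathbf U$. The candidates have the same mean, which proves (ii).

To prove (iii), note that $S^0_{c,i}=\xi v_i+(I_c)_{ij}v^j$. Insert this in (\ref{eq:H}) for the child, and apply (\ref{eq:key}) with $g'=g_c$ and (\ref{eq:I}) with $I_c$. The result is
\[
H_c(D,S_c^0,s)\le M_c+\tfrac12I_c(v,v)+\xi-p+\tfrac12\xi\,(g_c^{ij}-g^{ij})v_iv_j=U_c^0 .
\]
By Lemma \ref{le:rec}, $\mathbf U_c^0$ is admissible with $s_c\ge s$, and (\ref{eq:limit}) holds at $\theta=0$. Since $H_c$ is convex and continuous, the values of $\theta$ satisfying (\ref{eq:limit}) form a closed interval containing $0$. For each of them, $D_c>0$ and $U_c>H_c(D_c,S_c,0)$, so the children are admissible.

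If $g_c=g$, then (\ref{eq:safe}) is (\ref{eq:cons}) evaluated with the primitive variables of the parent and the closure of the child. Uniqueness gives the last statement.
\end{proof}

For coarsening, we merge eight sibling patches by summing cell integrals and face fluxes, provided that neighboring levels still differ by at most one. This is conservative, keeps the fluxes solenoidal and exactly undoes the prolongation. It can change the field, but only in the merged patch and in the adjacent patches of the same level. We {\it accept} the merge if the cells of these patches pass the criterion of Lemma \ref{le:rec}, and otherwise keep the fine patches. Merges are tested one after another. Every sequence of refinements and accepted merges is then conservative, divergence-free and admissible.

The following bound shows when the test succeeds. For a merged cell $K$, let $\bar M=\sum_c\omega_cM_c$, $\bar I=\sum_c\omega_cI_c$ and $s_*=\min_cs_c$ be computed before the merge, and define
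\begin{equation}
\delta_K=\max_{|w|\le1}\Big[M-\bar M-\tfrac12(I-\bar I)(w,w)\Big]+\tfrac12\sum_c\omega_c\xi_c\,(g^{ij}-g_c^{ij})v_{c,i}v_{c,j}.
\label{eq:delta}
\end{equation}
For a cell of an adjacent patch, we use the same definition with the old cell as the only child.

\begin{proposition}
\label{pr:coarse}
The cell $K$ is admissible after the merge whenever $\delta_K<H(D,S,s_*)-H(D,S,0)$.
\end{proposition}

\begin{proof}
Convexity in $\rho$ and monotonicity in $s$ give
\[
e\big(D\sqrt{1-|w|^2},s_*\big)\le\sum_c\omega_c\,e\big(D_c\sqrt{1-|w|^2},s_c\big).
\]
Write $S=\sum_c\omega_c(\xi_cv_c+I_cv_c)$ in (\ref{eq:H}), and apply (\ref{eq:key}) and (\ref{eq:I}) to each child, now with $g'=g$. This yields $H(D,S,s_*)\le U+\delta_K$, and hence $U>H(D,S,0)$.
\end{proof}

\section{Analytical tests}
\label{sec:tests}

\subsection{Accuracy on smooth flows}

Let $\Delta$ be the local cell size, with the aspect ratio fixed, and let $m=\min(k,2)$.

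\begin{proposition}
\label{pr:order}
Let the metric and an admissible flow be smooth on a compact region with regular coordinates. Suppose that the data are solenoidal and agree with the exact cell and face averages to $O(\Delta^k)$. Then, for small $\Delta$, the prolongation has $\theta=1$ and its results are accurate to $O(\Delta^k)$. The recovered primitive variables agree with those at the cell centers to $O(\Delta^m)$, including next to resolution jumps. Every merge is accepted.
\end{proposition}

\begin{proof}
Steps 1--4 are linear and, after rescaling the patch, independent of $\Delta$. They reproduce $\sqrt\gamma B^i$ whenever it is a divergence-free polynomial of degree at most $k-1$. The Taylor polynomial of the exact field is of this kind, so the constructed field has error $O(\Delta^k)$. The same argument applies to the candidates $\hat{\mathbf U}_c$.

Averages of smooth functions differ from their central values by $O(\Delta^2)$. Hence $(\mathbf U,g,M,I)$ is within $O(\Delta^m)$ of its exact central value, for old cells, merged cells and candidates alike. By Lemma \ref{le:rec} and compactness, all these states are admissible for small $\Delta$, with primitive variables accurate to $O(\Delta^m)$. In particular, the values of $D$ and $s$ for a candidate differ from those of its parent by $O(\Delta)$, so (\ref{eq:limit}) holds with $\theta=1$.
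\end{proof}

For $k\ge2$, the averaged closure thus has the same second-order consistency as the standard one.

\subsection{Current-free field}

We now show that the standard closure has to be modified. In flat space with Cartesian coordinates, take a gas at rest with uniform $\rho$ and $p$, and
\[
\mathbf B=\mathbf B_0+(a_1x^1,a_2x^2,a_3x^3),\qquad a_1+a_2+a_3=0 .
\]
This field is the gradient of a harmonic quadratic function $\varphi$, so the state is an exact equilibrium. Let $n$ cubic cells of side $\Delta$ lie in an otherwise uniform mesh of spacing $\Delta/2$. Give the faces their exact fluxes, and compute the conserved variables from $\rho$ and $p$ with the standard closure.

\begin{theorem}
\label{th:standard}
Let the $n$ cells be refined by any procedure that conserves the total of $\tau$, yields solenoidal fluxes, and changes data only in the interior of a bounded union of cells $\Omega$ containing them. If the result is admissible for the standard closure, then
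\begin{equation}
(e-\rho)\,|\Omega|>n\,\Delta^5|a|^2/32 .
\label{eq:threshold}
\end{equation}
\end{theorem}

\begin{proof}
With exact fine fluxes, the fields of the children differ from that of the parent by $\frac14\Delta(\pm a_1,\pm a_2,\pm a_3)$. The total magnetic energy then rises by $n\Delta^5|a|^2/32$.

Any other result differs from the exact face fields $b_f$ by a solenoidal perturbation $\delta b_f$ of bounded support. For the face between cells $c$ and $c'$, the value $b_f$ is the mean of the normal components of $\mathbf B_c$ and $\mathbf B_{c'}$. It also equals $2(\varphi_{c'}-\varphi_c)/\Delta$. Therefore
\[
\sum_c\mathbf B_c\cdot\delta\mathbf B_c=\sum_fb_f\,\delta b_f=\frac2\Delta\sum_f(\varphi_{c'}-\varphi_c)\,\delta b_f=0,
\]
because the coefficient of each $\varphi_c$ is proportional to the net outflow of $\delta b$. The perturbation can thus only add magnetic energy. Summing (\ref{eq:tauM}) over $\Omega$, where initially $\tau-M=e-\rho$, gives (\ref{eq:threshold}).
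\end{proof}

For an ideal gas, any procedure with a fixed $\Omega$ therefore fails at low pressure, however it is limited. If $\Omega$ is a single cell, it fails for $p\le(\hat\gamma-1)\Delta^2|a|^2/32$. This threshold is sharp, since above it one can use the exact fluxes and lower the pressure uniformly. With the averaged closure, formula (\ref{eq:safe}) reproduces this equilibrium exactly for every $p>0$.

\subsection{Refinement and coarsening of a slab}

Finally, we ask whether another closure could make coarsening unconditional too. We work in two flat dimensions with an in-plane field, on a domain unbounded in $x$ and periodic in $y$ with integer period $N$. Patches have $k\times k$ cells and side $1$ or $\frac12$. Solenoidal fluxes with no net flux along $x$ are differences of a periodic potential $\psi$ stored at the vertices.

We allow any closure with the following properties.
\begin{enumerate}
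\item[(a)] {\it Locality.} $V_KM_K$ is a quadratic form in the fluxes within a fixed distance of $K$. Its coefficients depend only on the arrangement of cells and patches within that distance. They are the same on the two uniform meshes, after rescaling one mesh onto the other.
\item[(b)] {\it Stability.} For some $C_0>0$, all solenoidal fluxes of bounded support satisfy $\sum_KV_KM_K\ge C_0\sum_KV_K|\mathbf B_K|^2$.
\end{enumerate}
The standard closure has these properties. So does the averaged one, for which (b) follows from the equivalence of norms on piecewise polynomials in a cell.

A regridding is {\it local} if refining or coarsening a slab $0\le x\le L$, with $L$ an integer, changes no data outside $-R\le x\le L+R$. The integer $R$ must not depend on $L$ or on the data. The procedure may be nonlinear, need not be accurate, and may alter all old fluxes within this range.

\begin{theorem}
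\label{th:nogo}
Let the closure satisfy (a) and (b). There is no local regridding, defined for every period $N$, that conserves the total of $\tau$ and maps all admissible solenoidal data to admissible solenoidal data under both refinement and coarsening.
\end{theorem}

Such a regridding would force current-free fields to decay at exactly the same rate on both levels. As with the perfect actions of lattice field theory \cite{Hasenfratz1994}, this leads to a dispersion relation of continuum type, which a finite stencil cannot have.

\begin{proof}
Suppose that the regridding exists. We consider meshes that are uniform, or uniform except for a slab of the other level. Write $Q(\psi)=\sum_KV_KM_K=\frac12(\psi,A\psi)$, and extend $Q$ to complex $\psi$ by adding the energies of the real and imaginary parts. By (a), the norm and range of the operator $A$ are bounded independently of $L$.

{\it Step 1: decay rates.} Fix $\eta\in\pi\mathbb Q\setminus\pi\mathbb Z$, and choose $N$ with $N\eta\in2\pi\mathbb Z$. Let $\ell_\eta$ be the space of square-summable potentials with $\psi(x,y+1)=\mathrm e^{\mathrm i\eta}\psi(x,y)$. It is invariant under $A$.

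In one column of equal cells, take a Fourier mode with phase $\mu$ per cell and amplitudes $\psi_-,\psi_+$ on the two sides. Then
\[
V_K|\mathbf B_K|^2=|\psi_++\psi_-|^2\sin^2\frac\mu2+|\psi_+-\psi_-|^2\cos^2\frac\mu2\ge\frac{\sin^2\mu}{2}\big(|\psi_+|^2+|\psi_-|^2\big).
\]
In $\ell_\eta$ there are finitely many phases. None is a multiple of $\pi$, since $k\mu$ or $2k\mu$ equals $\eta$ modulo $2\pi$. Every vertex is a corner of some cell. By (b), $A^{-1}$ is therefore bounded on $\ell_\eta$, uniformly in $L$.

On the uniform coarse mesh, the Fourier symbol of $A$ is a $k^2\times k^2$ matrix $\hat A(\zeta,\eta)$ of trigonometric polynomials. By (b) and continuity, it dominates a multiple of the standard symbol for all real arguments. The estimate above, and its counterpart for rows, show that it is positive definite unless both $\zeta$ and $\eta$ lie in $\pi\mathbb Z$. It is singular at $(0,0)$, because a constant potential has no flux. For real $\eta$, define
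\[
\kappa(\eta)=\inf\{|\mathrm{Im}\,\zeta|:\det\hat A(\zeta,\eta)=0\}\in[0,\infty].
\]
This $2\pi$-periodic function has a positive lower bound on compact sets that avoid $\pi\mathbb Z$. It is finite near $\eta=0$, by Hurwitz's theorem.

The entries of $A^{-1}$ on $\ell_\eta$ are the Fourier coefficients of $\hat A(\cdot,\eta)^{-1}$. They decay exponentially in $x$ at every rate below $\kappa(\eta)$. They decay at no larger rate, since $\hat A^{-1}$ cannot be holomorphic at a zero of the determinant. On the uniform fine mesh, $\ell_\eta$ splits into two parts under the shift $y\to y+\frac12$. The corresponding rate per unit length is
\[
\kappa_{\rm f}(\eta)=2\min\{\kappa(\eta/2),\kappa(\eta/2+\pi)\}.
\]

{\it Step 2: the slab cannot be detected from outside.} Compare a uniform mesh with the same mesh containing a slab. On either one, take a real $\psi$ with finitely many nonzero fluxes, and add gas at rest so dilute that $\tau-M$ is arbitrarily small. Regrid to the other mesh. By conservation and (\ref{eq:tauM}), for every $\epsilon>0$ we obtain a potential $\psi'$ with the same fluxes outside $[-R,L+R]$ and with $Q'(\psi')\le Q(\psi)+\epsilon$. Treating real and imaginary parts separately extends this to complex $\psi$.

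Let $J\in\ell_\eta$ have bounded support outside that range. It sums to zero on each column of vertices, so $(J,\psi')=(J,\psi)$. Moreover,
\[
\tfrac12(J,A^{-1}J)=\sup_\psi\,[\mathrm{Re}\,(J,\psi)-Q(\psi)],
\]
since components of $\psi$ with other wavenumbers in $y$ only add energy. Regridding cannot lower this supremum, and it is possible in both directions. The two suprema are therefore equal. By polarization, $(J_2,A^{-1}J_1)$ is the same on both meshes for any two such sources.

{\it Step 3: the two rates coincide.} Take sources $J_1,J_2$ of unit norm, supported in $[-R-2,-R-1]$ and $[L+R+1,L+R+2]$ respectively. On the mesh with the slab, the solutions $u_l=A^{-1}J_l$, $l=1,2$, are bounded uniformly in $L$.

Let $A_0$ be the operator of the uniform mesh at the level of the slab, and let $\kappa'>0$ be less than its decay rate. Restrict $u_l$ to $0<x<L$ and extend it by zero. Applying $A_0$ gives a bounded source supported within a fixed distance of $x=0$ and $x=L$. Inverting $A_0$ shows that $u_l=O(\mathrm e^{-\kappa'L/2})$ near $x=L/2$.

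Let $\chi$ be the indicator of $x>L/2$. Since $\chi J_1=0$ and $\chi J_2=J_2$,
\[
(J_2,A^{-1}J_1)=\big(u_2,(A\chi-\chi A)u_1\big)=O(\mathrm e^{-\kappa'L}),
\]
because the commutator involves only vertices near $L/2$. By step 2, the same bound holds on the mesh without the slab. As $L$ and the sources vary, it covers all distant entries of the inverse on that mesh. The decay rate of the surrounding level is thus at least that of the level of the slab. Exchanging the levels gives $\kappa(\eta)=\kappa_{\rm f}(\eta)$. By iteration,
\begin{equation}
\kappa(\eta)=2^n\min_{l\in\mathbb Z}\kappa\Big(\frac{\eta+2\pi l}{2^n}\Big),\qquad \eta\in\pi\mathbb Q\setminus\pi\mathbb Z,\quad n\ge1 .
\label{eq:scale}
\end{equation}

{\it Step 4: contradiction.} By the Tarski--Seidenberg theorem, $f=\mathrm e^{-\kappa}$ is a semialgebraic function of $(\cos\eta,\sin\eta)$. We use two standard facts about semialgebraic functions of one variable \cite{Bochnak1998}: they have one-sided limits, possibly infinite, and their graphs lie in the zero set of a nonzero polynomial.

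Applied to $f$ and $(1-f)/|\sin\eta|$, the first fact shows that $\kappa(\eta)/|\sin\eta|$ has one-sided limits in $[0,\infty]$ at $0$ and at $\pi$. Let $\alpha_+$ be the smaller of the two right-hand limits and $\alpha_-$ the smaller of the two left-hand limits.

Take $\eta\in\pi\mathbb Q\cap(0,\pi)$ and let $n\to\infty$ in (\ref{eq:scale}). Arguments that stay away from $\pi\mathbb Z$ give values tending to infinity. The arguments closest to each of $0$ and $\pi$ lie at distance $\eta/2^n$ on the right and $(2\pi-\eta)/2^n$ on the left. Hence
\[
\kappa(\eta)=\min\{\alpha_+\eta,\ \alpha_-(2\pi-\eta)\}.
\]
Since $0<\kappa<\infty$ for small positive $\eta$, both $\alpha_\pm$ are positive and at least one is finite. So $\kappa(\eta)=\alpha\eta+\beta$, with $\alpha\ne0$, on a dense subset of some interval.

By the second fact, a nonzero polynomial $F$ satisfies $F(\tan(\eta/2),\mathrm e^{-\alpha\eta-\beta})=0$ on that subset. This expression is meromorphic in $\eta$, so it vanishes identically. Adding multiples of $2\pi$ to $\eta$ shows that $F(t,\cdot)$ has infinitely many roots for every real $t$. Then $F=0$, a contradiction.
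\end{proof}

\section{Conclusion}

Staggered CT with AMR, as introduced in \texttt{BHAC} in \cite{Olivares2018,Olivares2019}, is conservative and divergence-free. We have added to these properties the guarantee that a change of mesh never requires a floor. With the closure (\ref{eq:closure}), refinement succeeds for all admissible data, in any metric and at any order. Coarsening succeeds on resolved smooth flows, and is postponed when it would produce an unphysical cell.

The change of closure is necessary by Theorem \ref{th:standard}. By Theorem \ref{th:nogo}, a condition on one of the two operations is necessary in two dimensions for every stable local quadratic closure.

The method has not been implemented. Evaluating (\ref{eq:closure}) costs more per cell than averaging opposite faces, and we make no claim about run times. The interpolation of the magnetic field is not monotone, so it may overshoot at discontinuities, although the states remain admissible. Keeping them admissible during the time update is a separate problem.

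\end{document}
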